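\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\sU}{\mathsf U}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{Finite-time blow-up for the planar inviscid zero-Mach number system with heated walls}
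\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
{\small
We show that solutions of the two-dimensional inviscid, heat-conducting zero-Mach number system can become singular in finite time when the temperature is prescribed on the walls of the container. This holds for every conductivity law and for arbitrarily small temperature variations.

The first result involves no source terms. In a domain with acute corners, we take a stationary wall temperature which decreases along each side and jumps at the corners. We prove local well-posedness, and we show that \emph{every} solution whose weighted circulation along the wall is initially positive blows up, with an explicit upper bound for its lifespan.

In the second result nothing is singular in the data. In any smooth domain with a non-circular boundary component, we construct a flow which starts from rest and whose kinetic energy becomes infinite in finite time. It is driven by a wall temperature, a body force and a heat source which are all $C^\infty$ up to and including the blow-up time.}

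\medbreak
\noindent\textbf{Keywords.} {\small Zero-Mach number system; finite-time blow-up; lifespan; heated wall; circulation; wall jet.}

\medbreak
\noindent\textbf{Mathematics Subject Classification (2020).} {\small Primary: 35Q35. Secondary: 35B44, 76N10.}

\section{Introduction}

This paper is about the breakdown of planar solutions of the \emph{inviscid zero-Mach number system}
\begin{equation}\label{eq:ZM}
\left\{\begin{aligned}
\p_t\rho+\dv(\rho v)&=0,\\
\rho(\p_tv+v\cdot\nabla v)+\nabla\Pi&=0,\\
\dv\bigl(v+\kappa(\rho)\rho^{-1}\nabla\rho\bigr)&=0 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho>0$, the velocity $v$ and the dynamic pressure $\Pi$, and $\kappa$ is a smooth positive function. The system governs a heat-conducting ideal gas in the limit of vanishing Mach number \cite{Al}.

If the gas fills a closed container $\Omega$ whose walls have a prescribed temperature, the thermodynamic pressure $P=P(t)$ need not be constant. The model then reads (see \cite{Pa,RB})
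\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
\p_t\rho+\dv(\rho v)&=0,\qquad\qquad \rho\,\vt=P(t),\\
\rho(\p_tv+v\cdot\nabla v)+\nabla\Pi&=f,\\
P\dv v+\gamma^{-1}\dot P&=\Delta b(\vt)+g,\\
v\cdot n=0,\qquad \vt&=\vt_w\qquad\text{on }\p\Omega .
\end{aligned}\right.
\end{equation}
Here $\vt$ is the temperature, $\gamma\geq1$ is the adiabatic exponent, and we have allowed for a body force $f$ and a heat source $g$. The function $b$ is defined by $b(1)=0$ and $b'(\vt)=\kappa(1/\vt)/\vt$, so $b'$ is an arbitrary smooth positive function on $(0,\infty)$. For $P\equiv1$ and $f=g=0$ the equations are exactly \eqref{eq:ZM}.

\medbreak
For constant density, \eqref{eq:ZM} is the incompressible Euler system. Its planar solutions are global \cite{Wo}, whereas three-dimensional singularities have recently been constructed \cite{ABC,OA}. For $\kappa\equiv0$ one finds the density-dependent Euler system. We refer to \cite{Da,DF} for its local theory, and to C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa \cite{CLM} for a planar blow-up with $C^{1,\alpha}$ sources in the mass and momentum equations. The viscous counterpart of \eqref{eq:ZM} is studied for instance in \cite{DL,Li}.

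For \eqref{eq:ZM} itself, Beir\~ao da Veiga, Serapioni and Valli \cite{BSV} obtained local classical solutions in bounded domains. Fanelli and Liao \cite{FL1,FL2} proved local well-posedness in Besov spaces on $\R^d$. They also showed in \cite{FL2} that the lifespan of planar solutions tends to infinity as the initial density approaches a constant, and they pointed out that global existence is open even for $d=2$.

There is a natural reason to expect a positive answer. In the Boussinesq approximation, heat conduction alone gives global regularity, in the plane \cite{Ch,DP} as well as in smooth or polygonal containers \cite{Hu,Zh}. We are not aware of any earlier singular solution of the planar systems \eqref{eq:ZM} or \eqref{eq:sys} with $\kappa>0$.

\medbreak
We show here that the answer is negative in a container with heated walls. Behind this is the energy balance
$$
\frac12\frac{d}{dt}\int_\Omega\rho|v|^2=\int_\Omega\Pi\dv v+\int_\Omega f\cdot v .
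$$
The gas gains kinetic energy if it expands where the pressure is high and contracts where it is low. Since $\Pi$ is quadratic in $v$, this heat engine runs faster and faster as the flow accelerates. The effect is absent from the Boussinesq approximation. We exploit it in two ways.

Theorem \ref{th:corner} concerns the problem without sources. We observe that the circulation of $v/\vt$ along the wall obeys an identity in which neither the pressure nor the conductivity appears. If $\vt_w$ is monotone along the wall, this identity is a Riccati inequality. Along a closed curve a monotone temperature has to jump back, and we let it do so at corners, where the velocity vanishes. The main work is to prove that this problem is locally well-posed, since $\nabla\vt$ has the critical size $1/r$ at a corner. We use scale-invariant H\"older spaces. Their use for inviscid flows, and the choice of corner domains as a setting for blow-up, are due to Elgindi and Jeong \cite{EJ1,EJ2}.

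Theorem \ref{th:smooth} shows that neither corners nor jumps are needed if smooth sources are allowed, as in \cite{CM} for the porous media equation. We construct a jet which runs along a curved wall and becomes infinitely thin and infinitely fast. The equations are solved to all orders in the thickness of the jet, and the sources absorb the smooth remainder.

Both results rely on the heat supplied by the wall. They do not decide the Cauchy problem in $\R^2$, nor the problem in a smooth container with $f=g=0$.

\medbreak
The plan is as follows. The results are stated in Section \ref{s:res}, and Section \ref{s:tools} collects the tools. In Section \ref{s:lin} we prove elliptic and parabolic estimates in domains with corners and we study the profile of the jet. The two theorems are proved in Section \ref{s:proofs}.

\section{Main results}\label{s:res}

We call \emph{acute domain} a bounded Jordan domain $\Omega\subset\R^2$ whose boundary is smooth outside a finite nonempty set of corners, near each of which $\Omega$ coincides with a sector of opening less than $\pi/2$. An acute triangle is an example, and so is a drop with a single corner. Let $r(x)$ be the distance to the set of corners, $n$ the outer normal and $\tau$ the counterclockwise unit tangent.

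Fix $\alpha\in(0,1)$ and a small constant $c_\Omega>0$, and put $\Omega_x=\{y:|y|<c_\Omega,\ x+r(x)y\in\Omega\}$. The space $X^k_s$ is defined by the norm
$$
\|u\|_{X^k_s}=\sup_{x\in\Omega}\ r(x)^{-s}\,\bigl\|u\bigl(x+r(x)\,\cdot\,\bigr)\bigr\|_{C^{k,\alpha}(\overline{\Omega_x})}.
$$
Thus $X^1_1$ consists of Lipschitz functions which vanish at the corners and are $C^{1,\alpha}$ in a scale-invariant way.

Let $f=g=0$. Let $\vt_w$ be independent of time and of class $C^3$ on each closed side, with possible jumps at the corners. If $\Theta_*$ is the bounded harmonic function with boundary values $b(\vt_w)$, then $v=0$, $\vt=b^{-1}(\Theta_*)$ is a stationary solution, the \emph{conduction state}. We write
$$
b(\vt)=\Theta_*+\phi,\qquad a=\frac{P}{\vt\,b'(\vt)},\qquad \omega=\curl(v/\vt),\qquad D_t=\p_t+v\cdot\nabla .
$$
Then \eqref{eq:sys} is equivalent to
\begin{align}
&\dot P=\frac{\gamma}{|\Omega|}\oint_{\p\Omega}\p_n\phi,\label{eq:P}\\
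&a\,\p_t\phi-\Delta\phi=H:=(1-\gamma^{-1})\dot P-P\,v\cdot\nabla\log\vt,\qquad \phi|_{\p\Omega}=0,\label{eq:T}\\
&\p_t\omega+\dv(\omega v)=\curl G,\qquad G:=v\,D_t\vt^{-1}-\tfrac12|v|^2\nabla\vt^{-1},\label{eq:V}\\
&\curl(v/\vt)=\omega,\qquad P\dv v=\Delta\phi-\frac1{|\Omega|}\oint_{\p\Omega}\p_n\phi,\qquad v\cdot n|_{\p\Omega}=0.\label{eq:E}
\end{align}
Indeed, \eqref{eq:P} is the integral of the third equation of \eqref{eq:sys}, equation \eqref{eq:T} is the conservation of mass, and \eqref{eq:V} says that $\curl(\vt^{-1}D_tv)=0$.

\begin{defin}
A solution is \emph{regular} on $[0,T]$ if $P$ and $\vt$ lie between two positive constants, $(v,\phi)$ is bounded in $X^1_1\times X^2_2$, and $(\p_tv,\p_t\phi)$ is essentially bounded in $X^0_1\times X^1_2$.

A datum $(v_0,\vt_0,P_0)$ is \emph{admissible} if $P_0$ and $\vt_0$ lie between two positive constants, $(v_0,\phi_0)\in X^1_1\times X^2_2$ satisfies the boundary conditions and the divergence constraint in \eqref{eq:T} and \eqref{eq:E}, and the value $\chi_0$ of $\p_t\phi|_{t=0}$ given by \eqref{eq:T} belongs to $X^1_2$ and vanishes on $\p\Omega$.
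\end{defin}

For a regular solution we have $\nabla\Pi\in X^0_1$, so $\Pi\in C^1(\overline\Omega)$ for almost every $t$. On each side $v=u\tau$, and the tangential component of the momentum equation is
$$
\vt_w^{-1}\bigl(\p_tu+u\,\p_\tau u\bigr)+P^{-1}\p_\tau\Pi=0 .
$$
We integrate over $\p\Omega$. The pressure disappears, and the integration by parts gives no contribution from the corners because $u$ vanishes there. Hence
\begin{equation}\label{eq:circ}
I(t):=\oint_{\p\Omega}\frac{v\cdot\tau}{\vt_w}\qquad\text{satisfies}\qquad
\frac{dI}{dt}=-\frac12\oint_{\p\Omega}\frac{\p_\tau\vt_w}{\vt_w^2}\,|v|^2 .
\end{equation}
This identity leads to our first result.

\begin{thm}\label{th:corner}
Let $\Omega$ be an acute domain and $f=g=0$. There is $\delta_0=\delta_0(\Omega,\alpha,b)>0$ such that the following holds whenever $\|\vt_w-1\|_{C^3}\leq\delta_0$ on each side.
\begin{enumerate}[(i)]
\item Every admissible datum generates a unique maximal regular solution of \eqref{eq:sys}, defined on an interval $[0,T^*)$. If $T^*<\infty$, then $\limsup_{t\to T^*}\|\nabla v(t)\|_{L^\infty}=\infty$.
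\item If $\p_\tau\vt_w<0$ on each closed side and $I(0)>0$, then
\begin{equation}\label{eq:life}
T^*\leq\frac{2}{I(0)}\oint_{\p\Omega}\frac{1}{|\p_\tau\vt_w|}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
There are many such data. Let $\psi\in C^\infty(\overline\Omega)$ vanish on $\p\Omega$ and near the corners, and solve
$$
\Delta b(\vt_0)=\nabla^\perp\psi\cdot\nabla\vt_0,\qquad \vt_0|_{\p\Omega}=\vt_w .
$$
This reads $\Delta\phi_0=b'(\vt_0)^{-1}\nabla^\perp\psi\cdot\nabla(\Theta_*+\phi_0)$, with a drift supported away from the corners. The maximum principle and Schauder's fixed point theorem give a solution, and $\phi_0\in X^2_2$ by \eqref{est:dir} below. Put $v_0=\vt_0\nabla^\perp\psi\in C^\infty(\overline\Omega)$ and $P_0=1$. This datum is admissible, with $\chi_0=0$ and $I(0)=\int_\Omega\Delta\psi$. Taking $\psi$ small, we see that arbitrarily small perturbations of the conduction state blow up.
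\end{rem}

\begin{rem}
If $\p_\tau\vt_w=-\delta$, then \eqref{eq:life} reads $T^*\leq 2|\p\Omega|/(\delta I(0))$. Like the lower bound of \cite{FL2} in $\R^2$, this upper bound tends to infinity as the inhomogeneity vanishes, but it is finite for every $\delta>0$. The corners alone are harmless: for $\vt\equiv1$, solutions with bounded vorticity in acute domains are global and unique \cite{LMW}.
\end{rem}

Our second result is set in the $C^\infty$ category. The thermodynamic pressure is constant, so it concerns System \eqref{eq:ZM} with sources. Mass is exactly conserved.

\begin{thm}\label{th:smooth}
Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $\Gamma$ be a component of $\p\Omega$ which is not a circle. Let $T,\delta>0$. There exist $q\in(3/2,2)$, data
$$
f,g\in C^\infty([0,T]\times\overline\Omega),\qquad \vt_w\in C^\infty([0,T]\times\p\Omega),
$$
and a solution $(\rho,v,\Pi)\in C^\infty([0,T)\times\overline\Omega)$ of \eqref{eq:sys} with $P\equiv1$, such that:
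\begin{enumerate}[(i)]
\item $\rho=1$ and $v=0$ at $t=0$, and $|\rho-1|\leq\delta$ everywhere;
\item $f$, $g$ and $\vt_w-1$ vanish to infinite order on $\{T\}\times\Gamma$;
\item for some $c_1,c_2>0$ we have, as $t\to T$,
$$
|v|=(c_1+o(1))\,e^{q/(T-t)}\ \text{ on }\Gamma,\qquad \int_\Omega\rho|v|^2=(c_2+o(1))\,e^{(2q-1)/(T-t)} .
$$
\end{enumerate}
\end{thm}

\begin{rem}
For a divergence-free flow, a bounded force can only produce a bounded kinetic energy in finite time. The singularity in (iii) therefore has no analogue for $\kappa\equiv0$: it is caused by heat conduction.
\end{rem}

We write $V^\perp=(-V_2,V_1)$, $\curl V=\p_1V_2-\p_2V_1$ and $V\wedge W=V^\perp\cdot W$. In the parts of the paper devoted to Theorem \ref{th:corner}, $C_0\geq1$ depends only on $\Omega$ and $\alpha$, while $C_M\geq1$ may also depend on $b$, $\gamma$ and a parameter $M$. There, $o(1)$ denotes a quantity which depends on the same parameters and on $T$, and tends to $0$ with $T$.

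\section{A brief review of the tools}\label{s:tools}

We start with the spaces $X^k_s$. We have $\|\nabla u\|_{X^{k-1}_{s-1}}\leq\|u\|_{X^k_s}$ and the embeddings $X^0_1\subset C^{\alpha}(\overline\Omega)$, $X^1_2\subset C^{1,\alpha}(\overline\Omega)$. By scaling, the usual composition and product estimates hold. In particular
\begin{equation}\label{est:prod}
\|uw\|_{X^k_{s+s'}}\leq C\bigl(\|r^{-s}u\|_{L^\infty}\|w\|_{X^k_{s'}}+\|u\|_{X^k_s}\|r^{-s'}w\|_{L^\infty}\bigr).
\end{equation}
The flow of a tangent field $v\in L^\infty_T(X^1_1)$ is bi-Lipschitz on $\overline\Omega$ and fixes the corners. Therefore, if $T\|\nabla v\|_{L^\infty}\leq1$,
\begin{equation}\label{est:transp}
\|u(t)\|_{X^0_s}\leq C\Bigl(\|u(0)\|_{X^0_s}+\int_0^t\|D_tu\|_{X^0_s}\Bigr),\qquad t\leq T,\quad s=0,1.
\end{equation}

We use two classical local estimates \cite{GT,Lb1,Lb2}. In both, $B'$ and $B$ are the intersections of two concentric discs with a smooth domain, $B'$ being the smaller one, and $\alpha\in(0,1)$ is arbitrary.
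\begin{itemize}
\item[(E)] Let $\Delta z=\dv F+f_0$ in $B$, with $z=0$ or $(\nabla z-F)\cdot n=f_1$ on the wall. Then $\|\nabla z\|_{C^\alpha(B')}\leq C(\|\nabla z\|_{L^2}+\|F\|_{C^\alpha}+\|f_1\|_{C^\alpha}+\|f_0\|_{L^\infty})$. If $F$ and $f_1$ vanish, then $\|\nabla z\|_{C^{1,\alpha}(B')}\leq C(\|\nabla z\|_{L^2}+\|f_0\|_{C^\alpha})$.
\item[(P)] Let $a\p_t\chi-\Delta\chi=F$ in $\bigl((t-1)_+,t\bigr]\times B$, with $\chi=0$ on the wall, where $a$ and $1/a$ are positive and Lipschitz. Then $\|\chi(t)\|_{C^{1,\alpha}(B')}\leq C(\|\chi\|_{L^\infty}+\|F\|_{L^\infty}+\|\chi(0)\|_{C^{1,\alpha}})$, where $C$ depends on $a$ only through $\|a^{\pm1}\|_{W^{1,\infty}}$.
\end{itemize}

We also need the meromorphic Fredholm theorem \cite{GS}. Let $K(\lambda)$ be a meromorphic family of compact operators on a Banach space, defined on a connected open set, whose principal parts have finite rank. If $\mathrm{Id}-K(\lambda)$ is invertible at one point, then its inverse is meromorphic.

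\medbreak
Finally we introduce the symbol classes used for Theorem \ref{th:smooth}. The variables are $t<T$, a periodic variable $x$, and $m\geq0$. For a small $\eps\leq1/10$ such that $1/\eps$ is an integer, we set
$$
q=2-\eps,\quad \nu=2q-3=1-2\eps,\quad \ell=\frac1{T-t},\quad h=e^{-\ell},\quad \xi=\frac mh,\quad z=h+m .
$$
Let $N$ be the derivative in $\ell$ at fixed $(x,m)$. Then
$$
\p_t=\ell^2N,\qquad N\bigl(h^sF(\ell,x,\xi)\bigr)=h^s(\p_\ell+\xi\p_\xi-s)F .
$$
Let $S^s$ be the space of smooth functions $F(x,\xi)$ such that $|\p_x^i\p_\xi^jF|\leq C_{ij\eta}(1+\xi)^{s-j+\eta}$ for all $i,j$ and all $\eta>0$. Let $S^s[\ell]$ be the space of polynomials in $\ell$ with coefficients in $S^s$. For $s\in\eps\Z$, called the \emph{order}, we define
$$
\cF^s=h^sS^{s-\nu}[\ell],\qquad \cS^s=\bigl\{u\in h^sS^s[\ell]:\ Nu\in\cF^s\bigr\}.
$$
For fixed $m>0$, the elements of $\cF^s$ are flat at $t=T$. One checks directly that $m\in\cS^1$ and
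$$
\ell\cF^s\subset\cF^s\subset\cS^s,\quad \cS^s\cS^{s'}\subset\cS^{s+s'},\quad \cS^s\cF^{s'}\subset\cF^{s+s'},\quad \p_m\cS^s\subset\cS^{s-1},\quad \p_t\cS^s\subset\ell^2\cF^s .
$$
Moreover $\int_0^m$ maps $\cS^s$ to $\cS^{s+1}$ for $s\geq0$, because $\nu<1$.

\begin{lemma}\label{l:prim}
For every $s$, the maps $\p_m:\cF^{s+1}\to\cF^s$ and $\p_m:\cS^{s+1}\to\cS^s$ are onto.
\end{lemma}
\begin{proof}
An element of $S^\sigma$ has a primitive in $S^{\sigma+1}$, taken from $\infty$ if $\sigma<-1$ and from $0$ otherwise. This proves the first claim. For $u\in\cS^s$, let $U\in h^{s+1}S^{s+1}[\ell]$ and $U_1\in\cF^{s+1}$ be these primitives of $u$ and $Nu$. If $s<-1$, then $NU=U_1$. Otherwise $NU-U_1=h^{s+1}c(\ell,x)$ with $c$ polynomial in $\ell$. We then take a polynomial $\tilde c$ with $(\p_\ell-s-1)\tilde c=c$, and replace $U$ by $U-h^{s+1}\tilde c$.
\end{proof}

To sum formal series we use larger classes. We say that $u\in\cO^s$ if, for large $\ell$ and small $m$,
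$$
|\p_x^i\p_m^ju|\leq Cz^{s-j-\eta},\qquad |N^{l}\p_x^i\p_m^ju|\leq Ch^{\nu-\eta}z^{s-j-\nu}
$$
for all $i,j\geq0$, $l\geq1$ and $\eta>0$. Products add the orders, $\p_x$ and $\p_t$ preserve them, $\p_m$ lowers them by one, and $\int_0^m$ raises nonnegative orders by one. We put $\cO^\infty=\bigcap_s\cO^s$.

\begin{lemma}\label{l:borel}
We have $\cS^s\subset\cO^s$. Given $u_j\in\cS^{s+j\eps}$, $j\geq0$, there is $u\in\cO^s$ such that $u-\sum_{i<j}u_i\in\cO^{s+j\eps}$ for all $j$.
\end{lemma}
\begin{proof}
Let $u\in\cS^s$. The second bound follows from $Nu\in\cF^s$, and the first one is clear for $m\leq h$. For $m>h$ it is obtained by integrating $Nu$ from the time at which $h=m$.

The rest is Borel's argument. If $\chi$ is a cut-off equal to $1$ near $0$, then $(1-\chi(z/z_j))u_j\in\cO^\infty$, while $\chi(z/z_j)u_j\to0$ in the Fr\'echet space $\cO^{s+(j-1)\eps}$ as $z_j\to0$. So $u=\sum\chi(z/z_j)u_j$ has the required property if $z_j\to0$ fast enough.
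\end{proof}

\section{Linear estimates and the profile of the jet}\label{s:lin}

The first subsection prepares the proof of Theorem \ref{th:corner}, and the second one that of Theorem \ref{th:smooth}.

\subsection{Elliptic and parabolic estimates in acute domains}

In the next two propositions it is essential that the leading constant $C_0$ does not depend on $M$.

\begin{prop}\label{p:ell}
There is $\delta_1=\delta_1(\Omega,\alpha)>0$ with the following property. Assume that $M^{-1}\leq\vt\leq M$ and $|\nabla\log\vt|\leq\delta_1/r+M$. Let $F_1,F_2\in X^0_1$ and $f_1,f_2\in L^\infty$, with $\oint F_2\cdot n+\int f_2=0$. Then the problem
$$
\curl(V/\vt)=\curl F_1+f_1,\qquad \dv V=\dv F_2+f_2,\qquad V\cdot n|_{\p\Omega}=0
$$
has a unique solution $V\in X^0_1$, and
\begin{equation}\label{est:ell}
\|V\|_{X^0_1}\leq C_0\|F_2\|_{X^0_1}+C_M\bigl(\|F_1\|_{X^0_1}+\|(F_2,f_1,f_2)\|_{L^\infty}\bigr).
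\end{equation}
Moreover, for every tangent field $V\in X^0_1$ and every $\psi\in H^1_0(\Omega)$,
\begin{gather}
\|V\|_{X^1_1}\leq C_0\|(\curl V,\dv V)\|_{X^0_0},\label{est:ell1}\\
\|\psi\|_{X^1_2}\leq C_0\|\Delta\psi\|_{L^\infty},\qquad \|\psi\|_{X^2_2}\leq C_0\|\Delta\psi\|_{X^0_0}.\label{est:dir}
\end{gather}
\end{prop}

\begin{proof}
Suppose first that $\vt\equiv1$ and that the data have norm at most $1$. Since $\Omega$ is simply connected, the only solution in $L^2$ is $V=\nabla\psi_N+\nabla^\perp\psi_D$, where $\psi_N$ and $\psi_D$ are the variational solutions of a Neumann and a Dirichlet problem. Each of them satisfies an identity
$$
\int\nabla\psi\cdot\nabla\zeta=\int(F\cdot\nabla\zeta+g_0\zeta)+\oint g_1\zeta
$$
for all $\zeta\in H^1$, respectively $H^1_0$. Here $F$ is bounded in $X^0_1$, $g_0$ is bounded, and $g_1$ equals $-F_2\cdot n$, respectively $0$.

Consider a corner of opening $\varphi_0$. Let $E(R)$ be the Dirichlet integral of $\psi$ over the sector of radius $R$, and let $\Sigma_R$ be the arc bounding this sector. Let $\bar\psi$ be the mean of $\psi$ on $\Sigma_R$ in the Neumann case, and $\bar\psi=0$ in the Dirichlet case. We test with $\psi-\bar\psi$ on the sector. The trace and Poincar\'e inequalities, and then Wirtinger's inequality on $\Sigma_R$, give for almost every small $R$
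$$
E(R)\leq\int_{\Sigma_R}|\psi-\bar\psi|\,|\p_r\psi|+CR^2E(R)^{1/2}\leq\frac{\varphi_0}{2\pi}RE'(R)+CR^2E(R)^{1/2}.
$$
Since $\varphi_0<\pi/2$, we get $\sigma E\leq RE'+CR^4$ for some $\sigma>4$. Thus $(R^{-\sigma}E)'\geq-CR^{3-\sigma}$, and integration up to a fixed radius gives $E(R)\leq CR^4$. Now (E), applied after rescaling on each $\Omega_x$, gives $\|V\|_{X^0_1}\leq C$. It also gives \eqref{est:ell1} and \eqref{est:dir}.

For general $\vt$ the first equation is
$$
\curl V=\nabla\log\vt\wedge V+\curl(\vt F_1)-\nabla\vt\wedge F_1+\vt f_1 ,
$$
and $\|\nabla\log\vt\wedge V\|_{L^\infty}\leq\delta_1\|V\|_{X^0_1}+M\|V\|_{L^\infty}$. For small $\delta_1$, the first part of the proof gives \eqref{est:ell} with an additional term $C_M\|V\|_{L^\infty}$. By interpolation this term can be replaced by $C_M\|V\|_{L^2}$. Now $\|\nabla\psi_N\|_{L^2}\leq C\|(F_2,f_2)\|_{L^\infty}$, and testing the equation for $\curl(V/\vt)$ with $\psi_D$ yields $\|V\|_{L^2}\leq C_M\|(F_1,F_2,f_1,f_2)\|_{L^\infty}$. This proves \eqref{est:ell}. The estimate is uniform for the family $\vt^s$, $0\leq s\leq1$, so existence follows by the method of continuity.
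\end{proof}

\begin{prop}\label{p:par}
Let $T\leq1$. Assume that $M^{-1}\leq a\leq M$, $|\p_ta|\leq M$ and $|\nabla\log a|\leq1/r+M$. Let $\chi_0\in X^1_2$ vanish on $\p\Omega$, and let $|F|\leq K_0+K_1r$ with constants $K_0,K_1\geq0$. Then the solution of
$$
\p_t(a\chi)-\Delta\chi=F,\qquad \chi|_{\p\Omega}=0,\qquad \chi(0)=\chi_0
$$
satisfies, on $[0,T]$,
\begin{align}
\|\chi\|_{L^\infty}&\leq e^{M^2T}\bigl(\|\chi_0\|_{L^\infty}+MT\|F\|_{L^\infty}\bigr),\label{est:max}\\
\|\chi\|_{X^1_2}&\leq C_0K_0+C_M\|\chi_0\|_{X^1_2}+o(1)(K_0+K_1),\label{est:par}\\
\|\chi\|_{C^1}&\leq C_M\|\chi_0\|_{X^1_2}+o(1)(K_0+K_1).\label{est:par1}
\end{align}
\end{prop}

\begin{proof}
Galerkin's method gives a unique solution in $H^1_T(L^2)\cap L^\infty_T(H^1_0)$, and the weak maximum principle gives \eqref{est:max}. By \eqref{est:max}, the term $\chi\,\p_ta$ can be included in $F$. So we consider $a\p_t\chi-\Delta\chi=F$.

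Let $w_1\in H^1_0$ solve $-\Delta w_1=1$. By \eqref{est:dir}, $0\leq w_1\leq Cr^2$. Adding a large multiple of $w_1$ to a smooth function comparable with $r^2$, we obtain a barrier $w$ such that $-\Delta w\geq1$ and $r^2\leq w\leq Cr^2$.

If $F=0$, then $|\chi|\leq\|\chi_0\|_{X^1_2}\,w$, and (P) gives $\|\chi\|_{X^1_2}\leq C_M\|\chi_0\|_{X^1_2}$ after rescaling.

Now let $\chi_0=0$, so that $|\chi|\leq MT\|F\|_{L^\infty}$. For small $r_0$, comparison in the set $\{r<r_0\}$ gives
$$
|\chi|\leq\bigl(K_0+K_1r_0+MTr_0^{-2}\|F\|_{L^\infty}\bigr)w .
$$
Around a point $(t,x)$ with $r(x)\leq r_0/2$, we rescale space by $r(x)$ and time by $a(t,x)r(x)^2$. The new coefficient is $a/a(t,x)$. If $r_0$ is small in terms of $M$, this coefficient and its inverse have Lipschitz bounds independent of $M$, and so the constant in (P) is independent of $M$.

On $\{r\geq r_0/2\}$ we use (P) with an exponent $\alpha'>\alpha$, and we interpolate with the bound $|\chi|\leq MT\|F\|_{L^\infty}$. Altogether, for some $\sigma>0$,
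$$
\|\chi\|_{X^1_2}\leq C_0(K_0+K_1r_0)+C(M,r_0)\,T^{\sigma}(K_0+K_1).
$$
Letting $r_0$ tend to $0$ slowly with $T$, we get \eqref{est:par}. One more interpolation with the $L^\infty$ bound gives \eqref{est:par1}.
\end{proof}

\subsection{The profile of the jet and its linearization}

\begin{prop}\label{p:prof}
For every sufficiently small $\eps>0$ there are $c\in\R$ and $W\in C^\infty([0,\infty))$ such that
\begin{equation}\label{eq:prof}
\xi W'+qW=(6+cQ)\int_\xi^\infty W^2,\qquad Q(\xi):=\int_0^\xi\!\!\int_{\xi'}^\infty W ,
\end{equation}
with $W\geq\frac12(1+\xi)^{-q}$ and $|W^{(j)}|\leq C_j(1+\xi)^{-q-j}$ for all $j\geq0$.
\end{prop}

\begin{proof}
For $q=2$ and $c=0$ a solution is $W_0=(1+\xi)^{-2}$. (With $\xi=|X|^2$, it is the Aubin--Talenti function on $\R^6$.) We perturb it.

Write $W=(1+\xi)^{-q}V$ with $V\in C([0,\infty])$, and call $\mathcal H$ the right-hand side of \eqref{eq:prof}. The equation becomes
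\begin{equation}\label{eq:fix}
V=\mathcal T(q,c,V):=(1+\xi)^q\int_0^1\sigma^{q-1}\mathcal H(\sigma\xi)\,d\sigma .
\end{equation}
For $|q-2|\leq1/10$ and bounded $(c,V)$ we have $|\mathcal H|\leq C(1+\xi)^{-5/2}$, so that $\xi^{q-1}\mathcal H$ is uniformly integrable. Hence $\mathcal T$ is a polynomial map of $(c,V)$ with values in $C([0,\infty])$, depending continuously on $q$. By Ascoli's theorem, $\p_V\mathcal T$ is compact. By the implicit function theorem, it suffices to prove that the differential of $V-\mathcal T$ in $(c,V)$ is onto at $(2,0,1)$.

An element of the kernel of $\mathrm{Id}-\p_V\mathcal T$, or a preimage of $\p_c\mathcal T$, corresponds to a smooth function $w=O(\xi^{-2})$ such that
$$
\xi w'+2w-12\int_\xi^\infty W_0w=g_0 .
$$
Here $g_0=0$ in the first case, and $g_0=\frac13(1+\xi)^{-3}\log(1+\xi)$ in the second. Differentiation gives
$$
(\xi^3w')'+12\xi^2W_0w=\xi^2g_0' .
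$$
The homogeneous solutions which are smooth at $0$ are the multiples of $w_0=(1-\xi)(1+\xi)^{-3}$. So the range of $\mathrm{Id}-\p_V\mathcal T$ has codimension at most one. If it contained $\p_c\mathcal T$, multiplication by $w_0$ would give $\int_0^\infty\xi^2w_0g_0'=0$. But Euler's Beta integral yields
$$
\int_0^\infty\xi^2w_0\,\frac{d}{d\xi}(1+\xi)^{-\sigma}\,d\xi=-\frac{2(\sigma-3)}{(\sigma+1)(\sigma+2)(\sigma+3)},
$$
and differentiating at $\sigma=3$ we find $\int_0^\infty\xi^2w_0g_0'=1/180$. So the differential is onto.

We obtain solutions with $V$ close to $1$. Smoothness follows from \eqref{eq:fix}, and the bounds on the derivatives follow from \eqref{eq:prof} by induction.
\end{proof}

From now on $\eps$, $c$ and $W$ are fixed. Since $Q=O(\xi^\eps)$, both sides of \eqref{eq:prof} are symbols of order $\eps+1-2q=-q-\nu$. Consequently
\begin{equation}\label{eq:lead}
A_0=h^{-q}W\in\cS^{-q},\quad p_0=h^{1-2q}\!\int_\xi^\infty\! W^2\in\cS^{1-2q},\quad \varphi_0=-h^{q-1}(6+cQ)\in\cF^{q-1},
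\end{equation}
and $1/A_0\in\cS^q$. These functions solve
\begin{equation}\label{eq:model}
\p_mp_0=-A_0^2,\qquad \p_m^2\varphi_0=c\,h^\nu A_0,\qquad NA_0+\varphi_0p_0=0 .
\end{equation}
The linearization of this system can be solved at every order.

\begin{prop}\label{p:lin}
Let $s\in\eps\Z$ and let $F\in\cF^s$ be independent of $x$. There are $B\in\cS^s$, $\pi\in\cS^{s+1-q}$ and $\varphi\in\cF^{s+2+\nu}$, independent of $x$, such that
\begin{equation}\label{eq:lin}
\p_m\pi=-2A_0B,\qquad \p_m^2\varphi=c\,h^\nu B,\qquad NB+\varphi_0\pi+p_0\varphi=F .
\end{equation}
\end{prop}

\begin{proof}
By linearity we may take $F=h^s\ell^iF_0(\xi)$ with $F_0\in S^{s-\nu}$. We first treat the right-hand side $h^\lambda F_0$, with $\lambda$ complex.

Fix $\eta\in(0,\eps)$ and an integer $l>|s|+1$. Let $E^\sigma_l$ be the Banach space with norm $\max_{j\leq l}\sup(1+\xi)^{j-\sigma}|G^{(j)}|$. For $\sigma\neq-1$, let $\cI:E^\sigma_l\to E^{\sigma+1}_{l+1}$ be the primitive from $0$ if $\sigma>-1$, and from $\infty$ if $\sigma<-1$. None of the exponents used below lies in $\eps\Z$, and the choice of the primitives does not depend on $\eta$.

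Put $e=s-\nu+\eta$. Let $G\in E^e_l$ and $\operatorname{Re}\lambda<s+\eta/2$. The solution of $(\xi\p_\xi-\lambda)\beta=G$ which is $C^l$ at $0$ is
$$
\beta(\xi)=\int_0^1\sigma^{-\lambda-1}G(\sigma\xi)\,d\sigma .
$$
This formula is continued to $\operatorname{Re}\lambda\geq0$ by Taylor expansion of $G$ at $0$. It has simple poles, with residues of rank one, at the nonnegative integers. Solving the equation from $\xi=1$ onwards, we see that $\beta\in E_l^{s+\eta/2}$. Next we define
$$
G_1=-2\,\cI\bigl[(\xi W'+qW)\beta+WG\bigr]\in E_{l+1}^{e+1-q},\qquad \varpi=-\frac{2\xi W\beta+G_1}{\lambda+1-q}.
$$
The bracket equals $(\xi\p_\xi+q-\lambda)(W\beta)$. It follows that
$$
\varpi'=-2W\beta,\qquad (\xi\p_\xi-\lambda-1+q)\varpi=G_1 .
$$
In particular $\varpi\in E_{l+1}^{s+1-q+\eta/2}$, and its residue at $\lambda=q-1$ is a constant function. The triple
\begin{equation}\label{eq:triple}
(B,\pi,\varphi)=\bigl(h^\lambda\beta,\ h^{\lambda+1-q}\varpi,\ c\,h^{\lambda+2+\nu}\cI^2\beta\bigr)
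\end{equation}
solves \eqref{eq:lin} with right-hand side $h^\lambda F_0$ if and only if
$$
G-K(\lambda)G=F_0,\qquad K(\lambda)G:=(6+cQ)\varpi-c\,\cI^2\beta\int_\xi^\infty W^2 .
$$

The operator $K(\lambda)$ maps $E^e_l$ to $E^{e-\eta/2}_{l+1}$, so it is compact on $E^e_l$. It is meromorphic in $\lambda$, with principal parts of finite rank. As $\lambda\to-\infty$, the formulas for $\beta$ and $\varpi$ show that $\|K(\lambda)\|\leq C/|\lambda|$. Thus $G(\lambda)=(\mathrm{Id}-K(\lambda))^{-1}F_0$ is meromorphic for $\operatorname{Re}\lambda<s+\eta/2$. For very negative $\lambda$ it is given by the Neumann series, so by analytic continuation it does not depend on $\eta$ or $l$.

We now multiply \eqref{eq:triple} by $(-1)^ii!\,(\lambda-s)^{-i-1}$ and take the real part of the residue at $\lambda=s$. Since $h^\lambda=h^se^{-\ell(\lambda-s)}$, this solves \eqref{eq:lin} with right-hand side $h^s\ell^iF_0$. Each component is the appropriate power of $h$ times a polynomial in $\ell$. Before taking residues we have $NB=h^\lambda G$ and $N\pi=h^{\lambda+1-q}G_1$. As $\eta$ and $l$ are arbitrary, the solution lies in the stated classes.
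\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Well-posedness and blow-up without sources}

We prove Theorem \ref{th:corner}. By the maximum principle and local Schauder estimates, $\|\Theta_*\|_{X^2_0}\leq C\delta_0$. Hence, whenever $\vt^{\pm1}\leq M$ and $\|\phi\|_{X^1_2}\leq M$,
\begin{equation}\label{est:coef}
r|\nabla\log\vt|+r|\nabla\log a|\leq\delta+C_Mr,\qquad \delta:=C(\Omega,\alpha,b)\,\delta_0 .
\end{equation}
We fix $\delta_0$ so small that $\delta\leq\min\{1,\delta_1\}$ and $4C_0^2\delta\leq1/4$.

\subsubsection*{Step 1: estimates for a linearized scheme}

Fix an admissible datum. Let $(v,\phi)$ have the regularity, the boundary conditions and the initial values of a regular solution on $[0,T]$. It determines $\vt$, $P$, $a$, $H$ and $G$. We define new functions as follows.
\begin{itemize}
\item $\wt\chi$ solves $\p_t(a\wt\chi)-\Delta\wt\chi=\p_tH$, with $\wt\chi|_{\p\Omega}=0$ and $\wt\chi(0)=\chi_0$. Then $\wt\phi=\phi_0+\int_0^t\wt\chi$ satisfies $a\p_t\wt\phi-\Delta\wt\phi=H$.
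\item $\wt\omega$ solves $\p_t\wt\omega+\dv(\wt\omega v)=\curl G$, with $\wt\omega(0)=\curl(v_0/\vt_0)$.
\item $\wt v$ solves \eqref{eq:E} with $(\wt\omega,\wt\phi)$ in place of $(\omega,\phi)$ and the same $\vt$, $P$. Note that $\wt v(0)=v_0$.
\end{itemize}
The fixed points of $(v,\phi)\mapsto(\wt v,\wt\phi)$ are exactly the regular solutions. All norms below are suprema over $[0,T]$. We set
$$
\sU=\|v\|_{X^1_1}+\|\phi\|_{X^2_2}+\|\p_t\phi\|_{C^1},\qquad \sA=\|\p_tv\|_{X^0_1},\qquad \sB=\|\p_t\phi\|_{X^1_2},
$$
and we define $\wt\sU,\wt\sA,\wt\sB$ in the same way. Let $\sD=1+\|v_0\|_{X^1_1}+\|\phi_0\|_{X^2_2}+\|\chi_0\|_{X^1_2}$. We assume that $T\|\nabla v\|_{L^\infty}\leq1$, that $1/2\leq P/P_0\leq2$, and that
\begin{equation}\label{est:low}
P^{\pm1},\quad \vt^{\pm1},\quad \|\phi\|_{X^1_2},\quad \|v\|_{X^0_1},\quad \|\p_t\phi\|_{L^\infty}\ \leq\ M .
\end{equation}

By \eqref{eq:P} we have $|\dot P|\leq C_M$ and $|\ddot P|\leq C_M\sU$. The only term of $\p_tH$ which is not bounded by $C_M(1+\sU)$ is $P\,\p_tv\cdot\nabla\log\vt$. So \eqref{est:coef} gives
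$$
|\p_tH|\leq(2P_0\delta+C_Mr)\sA+C_M(1+\sU).
$$
Also $\|H\|_{X^0_0}\leq C_M$. Proposition \ref{p:par} and \eqref{est:dir} then yield
\begin{gather}
\wt\sB\leq\bigl(2C_0P_0\delta+o(1)\bigr)\sA+C_M(\sD+\sU),\label{est:B}\\
\|\p_t\wt\phi\|_{C^1}+\|\wt\phi\|_{X^2_2}\leq C_M\sD+o(1)(\sU+\sA).\notag
\end{gather}

By \eqref{est:prod}, $\|G\|_{X^0_1}\leq C_M(1+\sU)$ and $\|G\|_{X^1_1}\leq C_M(1+\sU+\sB)$. We estimate $\wt\omega$ in $X^0_0$ by \eqref{est:transp}, and then $\wt v$ in $X^0_1$ by \eqref{est:ell}. Since $\curl\wt v=\vt\wt\omega+\nabla\log\vt\wedge\wt v$, we can next apply \eqref{est:ell1}. This gives
\begin{equation}\label{est:U}
\wt\sU\leq C_M\sD+o(1)\bigl(\sU+\sA+\sB+\|\wt\omega\dv v\|_{X^0_0}\bigr).
\end{equation}

Finally, $\p_t\wt v$ is tangent to the wall and
$$
\curl(\p_t\wt v/\vt)=\curl\bigl(G-\wt\omega\,v^\perp-\wt v\,\p_t\vt^{-1}\bigr),\qquad \dv\p_t\wt v=\dv(P^{-1}\nabla\wt\chi)+f_2,
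$$
where $|f_2|\leq C_M\wt\sU$. We apply \eqref{est:ell}, first to difference quotients, and use $\|\wt\omega\|_{X^0_0}\leq C_M\wt\sU$. We get
\begin{equation}\label{est:A}
\wt\sA\leq2C_0P_0^{-1}\wt\sB+C_M\bigl(1+\wt\sU+\sU+\sU\|\wt v\|_{X^0_1}\bigr).
\end{equation}
When \eqref{est:B} is inserted in \eqref{est:A}, the coefficient of $\sA$ is at most $1/4+o(1)$.

\subsubsection*{Step 2: existence}

Let $\mathcal K$ be the set of pairs $(v,\phi)$ as in Step 1 such that
$$
\sU\leq\sU_*,\qquad \sA\leq\sA_*,\qquad \sB\leq\sB_*,\qquad \|\p_t\phi\|_{L^\infty}\leq\|\chi_0\|_{L^\infty}+1 .
$$
It is convex and compact for the uniform topology. On $\mathcal K$ we have $\|v-v_0\|_{X^0_1}\leq T\sA_*$ and $\|\phi-\phi_0\|_{X^1_2}\leq T\sB_*$. So for small $T$ the assumptions of Step 1 hold, with $M$ depending only on $\sD$ and on bounds for $P_0^{\pm1}$ and $\vt_0^{\pm1}$.

We take $\sU_*=2C_M\sD$, so that $\mathcal K$ contains the constant pair $(v_0,\phi_0)$. As soon as $\wt\sU\leq\sU_*$, inequalities \eqref{est:B} and \eqref{est:A} give $\wt\sA\leq\sA/2+C(M,\sD)$ for small $T$. We take $\sA_*=2C(M,\sD)$, and then $\sB_*$ larger than the right-hand side of \eqref{est:B}. Since $\|\wt\omega\dv v\|_{X^0_0}\leq C_M\sU_*\wt\sU$, inequality \eqref{est:U} does give $\wt\sU\leq\sU_*$ if $T$ is small. The last condition defining $\mathcal K$ is preserved by \eqref{est:max}.

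Thus $\mathcal K$ is mapped into itself. The map is continuous. Indeed, uniform convergence in $\mathcal K$ implies convergence of $\phi$ in $C^1(\overline\Omega)$ and weak convergence of the time derivatives. This is enough to pass to the limit in the linear equations for $\wt\phi$, $\wt\omega$ and $\wt v$, whose solutions are unique. Schauder's theorem gives a regular solution, on an interval which depends only on $\sD$ and $M$.

\subsubsection*{Step 3: uniqueness}

Consider two regular solutions with the same datum, and let $M$ bound all their norms. A hat denotes the difference of the corresponding quantities. We have $|\hat P|+|\p_t\hat P|\leq C_M\|\hat\phi\|_{C^1}$ and
$$
\p_t(a_1\hat\phi)-\Delta\hat\phi=\hat H-\hat a\,\p_t\phi_2+\hat\phi\,\p_ta_1 .
$$
For small $T$ the right-hand side is bounded by $(2P_0\delta+C_Mr)\|\hat v\|_{X^0_1}+C_M\|\hat\phi\|_{C^1}$. Proposition \ref{p:par} gives
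$$
\|\hat\phi\|_{C^1}\leq o(1)\|\hat v\|_{X^0_1},\qquad \|\hat\phi\|_{X^1_2}\leq\bigl(2C_0P_0\delta+o(1)\bigr)\|\hat v\|_{X^0_1}.
$$

Let $\mathcal LZ=\p_tZ+v_1\cdot\nabla Z+\sum_jZ_j\nabla v_{1,j}$. Subtracting the two momentum equations, each divided by its $P$, we find that $\mathcal L(\hat v/\vt_1)$ is the sum of a gradient and of a field $R$ with
$$
\|R\|_{X^0_1}\leq C_M\bigl(\|\hat v\|_{X^0_1}+\|\hat\phi\|_{C^1}\bigr).
$$
Let $\mathcal LZ=R$ and $Z(0)=0$. By \eqref{est:transp}, $\|Z\|_{X^0_1}\leq o(1)\|\hat v\|_{X^0_1}$. The pull-back of the one-form $\hat v/\vt_1-Z$ by the flow of $v_1$ vanishes at $t=0$, and its time derivative is exact. Hence $\curl(\hat v/\vt_1)=\curl Z$.

Moreover $\dv\hat v=\dv(P_1^{-1}\nabla\hat\phi)+f_2$, with $|f_2|\leq C_M\|\hat\phi\|_{C^1}$. So \eqref{est:ell} gives $\|\hat v\|_{X^0_1}\leq(1/4+o(1))\|\hat v\|_{X^0_1}$. The two solutions agree for a short time, and then on their whole common interval by iteration.

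\subsubsection*{Step 4: the continuation criterion}

The state of a regular solution is admissible at every time, because the value of $\p_t\phi$ given by \eqref{eq:T} is weakly continuous in $t$. So there is a maximal solution. Suppose that $T^*<\infty$ and that $\nabla v$ is bounded on $[0,T^*)\times\Omega$.

Then $v$ is bounded in $X^0_1$, and $\rho^{\pm1}$ is bounded by the mass equation. On the wall we have
$$
P=\rho\,\vt_w,\qquad \dot P/P=(v\cdot\tau)\,\p_\tau\log\vt_w-\dv v .
$$
So $P^{\pm1}$, $\vt^{\pm1}$ and $\dot P$ are bounded. It follows that $\Delta\phi=P\dv v+\dot P/\gamma$ is bounded. Then $\phi$ is bounded in $X^1_2$ by \eqref{est:dir}, and $\p_t\phi$ is bounded by \eqref{eq:T}. Thus \eqref{est:low} holds on $[0,T^*)$ with a single $M$, which we also take larger than $\|\nabla v\|_{L^\infty}$.

We apply Step 1 to the solution itself on $[t_1,t_2]\subset[0,T^*)$, with $\sD$ computed at time $t_1$. By \eqref{est:prod}, $\|\omega\dv v\|_{X^0_0}\leq C_M\sU$. If $T^*-t_1$ is small in terms of $M$, then \eqref{est:B} and \eqref{est:A} give $\sA+\sB\leq C_M(\sD+\sU)$. Then \eqref{est:U} gives $\sU+\sA+\sB\leq C_M\sD$, uniformly in $t_2$. By Step 2 the solution extends beyond $T^*$, a contradiction. This proves (i).

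\subsubsection*{Step 5: the upper bound for the lifespan}

Let $\Lambda=\oint|\p_\tau\vt_w|^{-1}$. Under the assumptions of (ii), the Cauchy--Schwarz inequality and \eqref{eq:circ} give
$$
I^2\leq\Lambda\oint_{\p\Omega}\frac{|\p_\tau\vt_w|}{\vt_w^2}|v|^2=2\Lambda\,\frac{dI}{dt}.
$$
Hence $0<1/I(t)\leq1/I(0)-t/(2\Lambda)$ for all $t<T^*$, which proves \eqref{eq:life}. \qed

\subsection{Blow-up of the kinetic energy in smooth domains}

We prove Theorem \ref{th:smooth}. The notation of the previous subsection is no longer in force, and the subscripts $t,x,m$ denote derivatives.

\subsubsection*{Step 1: material coordinates}

Let $x$ be the arclength on $\Gamma$, and let $\av{\cdot}$ be the mean in $x$. Let $y$ be the distance to $\Gamma$. The unit tangent $e_1$, the inner normal $e_2$ and the curvature $k$ satisfy $e_1'=ke_2$ and $e_2'=-ke_1$. Since $\Gamma$ is not a circle, $\av{k'^2}>0$.

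In the spirit of von Mises, we describe the flow by material curves $y=Y(t,x,m)$, where $m$ measures the mass between the curve and the wall. The unknowns are a function $A(t,m)$ and three functions $\zeta$, $\vt$, $\Pi$ of $(t,x,m)$. We define
\begin{gather*}
\mu=1+\zeta_x,\qquad a=\frac{A-\zeta_t}{\mu},\qquad D=\p_t+a\p_x,\qquad Y-\frac k2Y^2=\int_0^m\vt\mu\,dm',\\
J=1-kY,\qquad u=Ja,\qquad w=DY,\qquad v=ue_1+we_2,\qquad \rho=1/\vt,
\end{gather*}
where $Y$ is the root close to $0$. Then $D$ is the material derivative. We have $\rho JY_m=\mu$ and $\mu_t+(a\mu)_x=0$, so \emph{the mass equation holds identically}. Also $w=0$ at $m=0$.

The acceleration is $(Du-kaw)e_1+(Dw+kau)e_2$. We take the components of the momentum equation along $Je_1+Y_xe_2$ and $Y_me_2$, and we use $\dv v=D\log\vt$. With $P\equiv1$, System \eqref{eq:sys} becomes
\begin{align}
\p_t(Ju+Y_xw)+\p_x\bigl(\tfrac12u^2+\tfrac12w^2-Y_tw\bigr)+\vt\,\Pi_x&=\vt f\cdot(Je_1+Y_xe_2),\label{eq:1}\\
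\Pi_m+k\mu a^2+\mu J^{-1}Dw&=Y_m\,f\cdot e_2,\label{eq:2}\\
D\log\vt-\Delta b(\vt)&=g.\label{eq:3}
\end{align}
Here $\Delta=(J^{-1}\wt\p_x)^2+J^{-1}\p_yJ\p_y$, with $\p_y=Y_m^{-1}\p_m$ and $\wt\p_x=\p_x-Y_x\p_y$.

\subsubsection*{Step 2: the structure of the formal problem}

We first solve \eqref{eq:1}--\eqref{eq:3} with $f=g=0$ in formal series. We write
$$
\vt=1+d(t)k(x)+\Phi,\qquad d(t)=\frac{c\,b'(1)}{\av{k'^2}}\,\ell^2h^\nu,\qquad \Pi=k(x)\,p(t,m)+\wt\Pi .
$$
Each unknown is a series $\sum_{j\geq0}$ whose $j$-th term, said to be of \emph{level} $j$, lies in $\cS^{s+j\eps}$. The base order $s$ is given by
$$
\begin{array}{c|ccccc}
\text{unknown}&A&p&\Phi&\zeta&\wt\Pi\\ \hline
s&-q&1-2q&q-1&1&1-2q+2\eps
\end{array}
$$
We require in addition that $\Phi_j\in\ell^2\cF^{q-1+j\eps}$. Nonlinear functions are expanded by Taylor's formula. By the rules of Section \ref{s:tools}, the series $\vt-1$, $Y-m$ and $w$ have orders at least $\nu$, $1+\nu$ and $-\eps$, and
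$$
u=A(1-km-\zeta_x)+\text{terms of order at least }1+\nu-q .
$$

We split \eqref{eq:1} into its mean and its mean-free part. The largest term in the mean would be $d\,p\av{kk'}$, of order $-q-\eps$, but $\av{kk'}=0$. Thus it is enough to solve
\begin{align}
p_m+A^2&=0, &&(\text{order }-2q)\label{eq:a}\\
b'(1)\Phi_{mm}-d\,k'A&=R_1, &&(\text{order }q-3)\label{eq:b}\\
A_t+\av{k'\Phi}\,p&=R_2, &&(\text{order }-q)\label{eq:c}\\
A^2(\zeta_{xx}+k'm)-k'p&=R_3, &&(\text{order }1-2q)\label{eq:d}\\
\wt\Pi_m&=R_4. &&(\text{order }2\eps-2q)\label{eq:e}
\end{align}
Equations \eqref{eq:a} and \eqref{eq:e} give \eqref{eq:2}, equation \eqref{eq:b} is \eqref{eq:3}, and \eqref{eq:c}--\eqref{eq:d} are the two parts of \eqref{eq:1}. The indicated order is level $0$ for the equation. Let us examine the remainders.
\begin{itemize}
\item $R_1$ contains $A\Phi_x$, whose order is $q-3+\eps$. All its other terms have order at least $q-3+\nu$. Each term contains a derivative of $dk+\Phi$ as a factor, and so belongs to a space $\ell^2\cF^s$.
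\item $R_2=\p_t\av{A-Ju-Y_xw}-\av{(\vt-1)\wt\Pi_x}$. The two parts have orders at least $1-q$ and $\eps-q$. All the terms belong to spaces $\ell^2\cF^s$.
\item $R_3$ is the mean-free part of
$$
\p_t(Ju+Y_xw)+\p_x\bigl(\tfrac12u^2+A^2(km+\zeta_x)+\tfrac12w^2-Y_tw\bigr)+(\vt-1)k'p+\vt\wt\Pi_x .
$$
Its order is at least $1-2q+2\eps$.
\item $R_4=k(A^2-\mu a^2)-\mu J^{-1}Dw$ has order at least $1-2q$.
\end{itemize}
Each remainder is therefore a sum of multilinear expressions in the unknowns, and the total base order of each expression exceeds the order of the equation by at least $\eps$. Hence \emph{the level $j$ of each $R_i$ depends only on the levels less than $j$ of the unknowns}, and it vanishes for $j=0$.

\subsubsection*{Step 3: solution to all orders}

At level $0$ we take $A_0$ and $p_0$ from \eqref{eq:lead}, and $\Phi_0=\ell^2k'\varphi_0/\av{k'^2}$. Then \eqref{eq:a}--\eqref{eq:c} reduce to \eqref{eq:model}.

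At level $j\geq1$, these three equations are
\begin{gather*}
\p_mp_j+2A_0A_j=F_1,\qquad b'(1)\p_m^2\Phi_j-d\,k'A_j=\ell^2F_2,\\
\ell^2NA_j+\ell^2\varphi_0p_j+\av{k'\Phi_j}p_0=\ell^2F_3 .
\end{gather*}
Here $F_1\in\cS^{-2q+j\eps}$, $F_2\in\cF^{q-3+j\eps}$ and $F_3\in\cF^{-q+j\eps}$ are known, and $F_1,F_3$ do not depend on $x$. By Lemma \ref{l:prim} we can remove $F_1$ and $F_2$, at the price of changing $F_3$ within its class. We then apply Proposition \ref{p:lin} with $s=-q+j\eps$, and take $A_j=B$, $p_j=\pi$, $\Phi_j=\ell^2k'\varphi/\av{k'^2}$.

At every level $j\geq0$, once $A_j$ and $p_j$ are known, equation \eqref{eq:d} prescribes $A_0^2\p_x^2\zeta_j$ as a mean-free element of $\cS^{1-2q+j\eps}$. Since $1/A_0\in\cS^q$ does not depend on $x$, this gives $\zeta_j\in\cS^{1+j\eps}$. Finally $\wt\Pi_j$ is obtained from \eqref{eq:e} by Lemma \ref{l:prim}. By induction we have a formal solution.

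\subsubsection*{Step 4: summation and localization}

By Lemma \ref{l:borel} there are functions $A,\zeta,\vt,\Pi$ which have these series as asymptotic expansions. The operations of Step 1 act on the classes $\cO^s$ with the same shifts of order as on the classes $\cS^s$. So the left-hand sides of \eqref{eq:1}--\eqref{eq:3} belong to $\cO^\infty$. This remains true if the unknowns are modified by elements of $\cO^\infty$, as long as $Y$ stays small and $\vt$ and $\mu$ stay close to $1$.

Let $m_0<e^{-1/T}$ be small. We multiply $A$, $\zeta$, $\vt-1$ and $\Pi$ by a cut-off $\chi_1(t)\chi_2(m)$ which equals $1$ near $(T,0)$ and vanishes where $h\geq m_0$ or $m\geq m_0$. Next we subtract from $\vt$ the function
$$
\chi_3(m)\int_0^{m_0}(\vt\mu-1)\,dm',\qquad\text{where }\chi_3\in C^\infty_c(m_0,2m_0),\quad 0\leq\chi_3\leq\frac2{m_0},\quad\int\chi_3=1 .
$$
These modifications lie in $\cO^\infty$, since they vanish for small $z$. Moreover $\vt-1$ and $\mu-1$ are now $O(m_0^{1/2})$. For small $m_0$, the map $m\mapsto Y$ is thus a diffeomorphism on $[0,3m_0]$ with $1/2\leq Y_m\leq2$, and $|\rho-1|\leq\delta$.

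For $m\geq2m_0$ we have $Y-kY^2/2=m$. So $Y$ is independent of time there, and $(\rho,v,\Pi)=(1,0,0)$. We extend the solution by these values to the rest of $\Omega$. The same values are taken everywhere for $t$ near $0$. This proves (i).

We define $f$ and $g$ by \eqref{eq:1}--\eqref{eq:3}, and $\vt_w$ as the trace of $\vt$. Then \eqref{eq:sys} holds, and $f,g\in\cO^\infty$. The derivatives in the physical variables are $\p_t-Y_t\p_y$, $\wt\p_x$ and $\p_y$, and they preserve $\cO^\infty$. Hence every space-time derivative of $f$ and $g$ is $O((h+y)^j)$ for all $j$. So $f$ and $g$ extend smoothly to $t=T$ and vanish to infinite order on $\{T\}\times\Gamma$. Since $\vt-1\in\cO^\nu$, every derivative of $\vt_w-1$ is $O(h^{\nu/2})$. This proves (ii) and the smoothness of the data.

Finally, $u=h^{-q}W(m/h)+O(z^{-q+\eps/2})$ and $w=O(z^{-2\eps})$. On $\Gamma$ we get $|v|=(W(0)+o(1))h^{-q}$, and
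$$
\int_\Omega\rho|v|^2=\iint\mu\,(u^2+w^2)\,dx\,dm=\Bigl(|\Gamma|\int_0^\infty W^2+o(1)\Bigr)h^{1-2q}.
$$
As $h=e^{-1/(T-t)}$, this is (iii). \qed

\end{document}
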